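\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand\qed{\hfill $\square$}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\bf A SHORT PROOF OF THE GRADIENT ESTIMATES FOR THE\\
$p$-LAPLACIAN EQUATION WITH GRADIENT ABSORPTION \rm
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.3cm}

\begin{abstract}
A short proof is given of the theorem of Bartier and Lauren\c cot on
existence, uniqueness, and gradient estimates for non-negative solutions to
$\partial_t u-\Delta_p u+|\nabla u|^q=0$, for all $p>2$ and $q>1$ and in any
dimension. A power of $|\nabla u|$ is a subsolution to a linear parabolic
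equation to which every increasing concave function of $u$ is a
supersolution, and both gradient estimates follow from one comparison between
the two. No change of unknown is made, the regularization produces no error
terms, and a single passage to the limit is needed.
\end{abstract}

\section{Introduction}\label{int}

This note is concerned with the Cauchy problem
\begin{eqnarray}
\label{eq}
\partial_t u-\Delta_p u+|\nabla u|^q & = & 0\,,\quad
(t,x)\in Q_\infty:=(0,\infty)\times\RR^N\,,\\
\label{ic}
u(0) & = & u_0\ge 0\,,\quad x\in\RR^N\,,
\end{eqnarray}
where $N\ge1$, $p>2$, $q>1$, and $\Delta_p u:=\dv(|\nabla u|^{p-2}\nabla u)$.
We write $\mathcal{BC}$ for the bounded continuous functions and
$\mathcal{BUC}$ for the bounded uniformly continuous ones.

Much of the qualitative theory of \eqref{eq} rests on Lipschitz bounds for
powers $u^\alpha$ with $\alpha<1$, which force $\nabla u$ to be small wherever
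$u$ is small. Such bounds were found in \cite{Li85} in the absence of
diffusion, in \cite{BL99,GGK03} for $p=2$, and in \cite{EV86} for the
one-dimensional $p$-Laplacian equation. For \eqref{eq} they are due to Bartier
and Lauren\c cot \cite[Theorem~1.1]{BtL08}. Their result involves the exponents
\begin{equation}
\label{exp}
\frac1{\alpha_p}:=\frac{p-1}{p-2}-\frac{N-1}{p(N+3)-2(N+1)}\,,\qquad
\beta_{p,q}:=\max\left\{\alpha_p,\frac{q-1}{q}\right\}\,,
\end{equation}
and reads as follows.

\begin{thm}\label{main}
For every non-negative $u_0\in\mathcal{BC}(\RR^N)$, problem \eqref{eq},
\eqref{ic} has a viscosity solution $u\in\mathcal{BC}([0,\infty)\times\RR^N)$
with $0\le u\le\|u_0\|_\infty$ and such that, whenever $t>s\ge0$ and
$\vartheta\in\mathcal C_0^\infty(\RR^N)$,
\begin{eqnarray}
\label{ge1}
\left\|\nabla\left(u^{\alpha_p}\right)(t)\right\|_\infty & \le &
C(p,N)\ \|u(s)\|_\infty^{(p\alpha_p+2-p)/p}\ (t-s)^{-1/p}\,,\\
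\label{ge2}
\left\|\nabla\left(u^{\beta_{p,q}}\right)(t)\right\|_\infty & \le &
C(p,q,N)\ \|u(s)\|_\infty^{(q\beta_{p,q}+1-q)/q}\ (t-s)^{-1/q}\,,
\end{eqnarray}
\begin{equation}
\label{weak}
\int_{\RR^N}(u(t)-u(s))\,\vartheta\,dx+\int_s^t\!\!\int_{\RR^N}
\left(|\nabla u|^{p-2}\nabla u\cdot\nabla\vartheta
+|\nabla u|^q\vartheta\right)dxd\tau=0\,.
\end{equation}
If $u_0\in\mathcal{BUC}(\RR^N)$, there is no other viscosity solution in
$\mathcal{BC}([0,\infty)\times\RR^N)$.
\end{thm}

The proof in \cite{BtL08} follows B\'enilan's version \cite{Be81} of the
Bernstein method. One writes $u=\varphi(v)$ and derives a nonlinear
differential inequality for $|\nabla v|^2$, by a long computation with a
general $\varphi$ and a general diffusion coefficient. The inequality is applied
to a regularized equation, and the errors due to the regularization are
estimated separately for two choices of $\varphi$. We know of no other proof.
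The later work \cite{IL12} on the range $p<2$ starts from the same computation.

Our purpose is to give a simpler proof. Put
\begin{equation}
\label{m}
m:=p-1+\frac{(N-1)(p-2)^2}{4(p-1)}\,,\qquad \mu:=\max\{m,q\}\,.
\end{equation}
Since $p(N+3)-2(N+1)=4(p-1)+(N-1)(p-2)$, the definitions \eqref{exp} amount to
\begin{equation}
\label{exp2}
\alpha_p=1-\frac1m\,,\qquad \beta_{p,q}=1-\frac1\mu\,.
\end{equation}
Thus \eqref{ge1} and \eqref{ge2} say that $|\nabla u|^m$ and $|\nabla u|^\mu$
are bounded by multiples of $u$, and we prove them in this form. There is a
linear parabolic operator $\PP$ such that
$$
\PP\left(|\nabla u|^k\right)\le0\;\;\mbox{ for all }\;k\ge m\,,\qquad
\PP u=(q-1)\,|\nabla u|^q\,.
$$
If $q\ge m$, for instance, this gives
$\PP\left((q-1)\,t\,|\nabla u|^q-u\right)\le0$, and the maximum principle yields
$(q-1)\,t\,|\nabla u|^q\le u$, which is \eqref{ge2}. The general case is hardly
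longer.

This formulation also removes the error terms. If $u$ has a positive lower
bound, the comparison can only fail where $|\nabla u|$ is bounded away from
zero, and the equation need not be regularized there. Finally, we approximate
the equation and the initial condition at the same time. Apart from the basic
theory of uniformly parabolic equations, we quote only the Crandall--Ishii
lemma. In particular, we do not need the convergence theorem of \cite{BM92},
the comparison theorem of \cite{GGIS91}, or the theory of the Cauchy problem
for the $p$-Laplacian equation, all of which are used in \cite{BtL08}.

\medskip

Several of the ideas come from earlier work. For the normalized $p$-Laplacian
equation, the fact that a power of the gradient is a subsolution to the
equation with frozen coefficients is \cite[Lemma~3.1]{JS17}, where it is traced
to notes of Garofalo \cite{Ga26}. The square which we complete to find the
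threshold $m$ is the counterpart of B\'enilan's trick in
\cite[Appendix~A]{BtL08}. The comparison of the gradient with a function of
the solution is the classical $P$-function method \cite{Sp81,Ha93}. Our
concavity condition corresponds to the sign of the coefficient $R_1$ in
\cite[Section~2]{IL12}, and a perturbation of a pure power is already used to
reach \eqref{ge1} in \cite{EV86,BtL08}. Lifting the initial condition, and
altering the equation only outside the relevant range, is a familiar device
for the porous medium equation \cite{Va07}. The barrier, monotonicity, and
doubling arguments of Section~\ref{exist} are standard.

\medskip

Section~\ref{ge} contains the gradient estimates for approximate solutions,
from which Theorem~\ref{main} is deduced in Section~\ref{exist}. The
computation of $\PP(|\nabla u|^k)$ is in the appendix, where we also explain how
to recover the better estimates of \cite{BtL08} for radial solutions.

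\section{Gradient estimates}\label{ge}

The proof rests on the following lemma, which is proved in the appendix.

\begin{lem}\label{key}
Let $u$ be a smooth solution to \eqref{eq} in an open set in which
$g:=|\nabla u|>0$. Put $\nu:=\nabla u/g$ and
$$
\PP f:=\partial_t f-g^{p-2}\left(\Delta f+(p-2)\,\nu\cdot D^2f\,\nu\right)
+q\,g^{q-1}\,\nu\cdot\nabla f\,.
$$
Then, for every $k\ge m$ and every smooth function $\psi$,
\begin{eqnarray}
\label{sub}
\PP\left(g^k\right) & \le & 0\,,\\
\label{super}
\PP(\psi(u)) & = & (q-1)\,\psi'(u)\,g^q-(p-1)\,\psi''(u)\,g^p\,.
\end{eqnarray}
\end{lem}

We use the weak maximum principle in the form below. The differential
inequality is required only where the function is positive.

\begin{lem}\label{mp}
Let $c>0$ and $f\in\mathcal{BC}([0,T]\times\RR^N)$ with $f(0)\le0$. Suppose
that, on the set $\{f>0\}$, the function $f$ is smooth and
$$
\partial_t f\le\tr\left(A\,D^2f\right)+c\,(|\nabla f|+f)
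$$
for some symmetric matrices $A=A(t,x)$ with $0\le A\le cI$. Then $f\le0$.
\end{lem}

\noindent\textbf{Proof.} Otherwise $e^{-(2N+3)ct}f-\delta(1+|x|^2)$ has a
positive maximum for some $\delta>0$. At a maximum point we have $t>0$, $f>0$,
and
$$
0\le\partial_t\left(e^{-(2N+3)ct}f\right)\le
c\,\delta\left(2N+2|x|-(2N+2)(1+|x|^2)\right)<0\,,
$$
which is absurd. \qed

\medskip

We now define the approximate solutions. Let $u_0\in\mathcal{BC}(\RR^N)$ be
non-negative. We assume that $M:=\|u_0\|_\infty>0$, and take $u=0$ otherwise.
For $n\ge1$, let $u_{0,n}$ be the convolution of $\max\{u_0,M/n\}$ with a
standard mollifier supported in $B(0,1/n)$. Then $M/n\le u_{0,n}\le M$, each
derivative of $u_{0,n}$ is bounded, and $u_{0,n}\to u_0$ locally uniformly.

For $\varepsilon\in(0,1)$, choose a smooth positive function $\chi_\varepsilon$
on $[0,\infty)$, constant near zero and near infinity, such that
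$0\le\chi_\varepsilon'\le1$ and $\chi_\varepsilon(z)=z$ for
$z\in[\varepsilon,1/\varepsilon]$. For $\xi\in\RR^N$ and a symmetric matrix $X$,
set
$$
V_\varepsilon(\xi):=\chi_\varepsilon(|\xi|)^{p-2}\,\xi\,,\qquad
b_\varepsilon(\xi):=\chi_\varepsilon(|\xi|)^{q-2}\,|\xi|^2\,,
$$
$$
F_\varepsilon(\xi,X):=\tr(DV_\varepsilon(\xi)X)-b_\varepsilon(\xi)\,,
$$
and consider the problem
\begin{equation}
\label{app}
\partial_t u=\dv V_\varepsilon(\nabla u)-b_\varepsilon(\nabla u)
=F_\varepsilon(\nabla u,D^2u)\;\;\mbox{ in }\;Q_\infty\,,\qquad u(0)=u_{0,n}\,.
\end{equation}
\emph{This equation coincides with \eqref{eq} wherever
$\varepsilon<|\nabla u|<1/\varepsilon$.}

The functions $V_\varepsilon$ and $b_\varepsilon$ are smooth, the eigenvalues of
the symmetric matrix $DV_\varepsilon$ lie between two positive constants, and
$0\le b_\varepsilon(\xi)\le C(\varepsilon)|\xi|^2$. Under these conditions,
\cite[Ch.~V, Theorem~8.1]{LSU68} provides a classical solution
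$u_{n,\varepsilon}$ to \eqref{app} which, together with its space derivatives of
order one and two, is bounded and continuous on $[0,T]\times\RR^N$ for every
$T$. It is smooth in $Q_\infty$ by interior regularity.

Since $F_\varepsilon$ is smooth, Lemma~\ref{mp} applies to the difference of a
subsolution and a supersolution with this regularity. We may thus compare
$u_{n,\varepsilon}$ with constants, and $u_{n,\varepsilon}(t,x+y)$ with
$u_{n,\varepsilon}(t,x)+|y|\,\|\nabla u_{0,n}\|_\infty$, to obtain
\begin{equation}
\label{bounds}
\frac Mn\le u_{n,\varepsilon}\le M\,,\qquad
|\nabla u_{n,\varepsilon}|\le\|\nabla u_{0,n}\|_\infty\,.
\end{equation}

Put $\sigma:=p/m$, and note that $\sigma\in(0,2)$ because $m\ge p-1>p/2$.

\begin{prop}\label{est}
Let $n\ge1$. If $\varepsilon$ is small enough, then $u=u_{n,\varepsilon}$
satisfies, in $(0,n]\times\RR^N$,
\begin{eqnarray}
\label{e1}
|\nabla u| & \le & \left(\frac{3M^2}{\sigma(2-\sigma)\,t}\right)^{1/p}
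\left(\frac{3u}{M}\right)^{1/m}\,,\\
\label{e2}
|\nabla u| & \le & \left(\frac{\mu M}{q(q-1)\,t}\right)^{1/q}
\left(\frac uM\right)^{1/\mu}\,.
\end{eqnarray}
\end{prop}

\noindent\textbf{Proof.} Let $k\ge m$ and $r>0$, and let $\psi$ be a smooth
positive increasing function on $(0,M]$ such that
\begin{equation}
\label{cond}
(q-1)\,\psi'\,z^q-(p-1)\,\psi''\,z^p\ge\frac kr\,\psi^{1-r/k}\,z^r
\;\;\mbox{ for all }\;z>0\,.
\end{equation}
With $g=|\nabla u|$, we claim that, for small $\varepsilon$,
\begin{equation}
\label{claim}
W:=t^{k/r}g^k\le\psi(u)\;\;\mbox{ in }\;[0,n]\times\RR^N\,.
\end{equation}
Indeed, $f:=W-\psi(u)$ is bounded and continuous on this strip, and $f(0)<0$.
On the set $\{f>0\}$, \eqref{bounds} gives
$$
n^{-1/r}\,\psi(M/n)^{1/k}<g\le\|\nabla u_{0,n}\|_\infty\,.
$$
These bounds do not depend on $\varepsilon$. For small $\varepsilon$ we therefore
have $\varepsilon<g<1/\varepsilon$ near each point of this set, so that
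Lemma~\ref{key} applies. By \eqref{sub},
$\PP W\le kW/(rt)=(k/r)\,W^{1-r/k}g^r$. Together with \eqref{super} and
\eqref{cond}, this yields
$$
\PP f\le\frac kr\,g^r\left(W^{1-r/k}-\psi(u)^{1-r/k}\right)\le c\,f
\;\;\mbox{ on }\;\{f>0\}
$$
for some constant $c$, because $g$ is bounded and $y\mapsto y^{1-r/k}$ is
Lipschitz continuous on $[\psi(M/n),\infty)$. The coefficients of $\PP$ being
bounded, \eqref{claim} follows from Lemma~\ref{mp}. It remains to choose $\psi$.

\smallskip

For \eqref{e1}, take $(k,r)=(m,p)$ and let
$h(\theta):=3\theta-\theta^{3-\sigma}$. On $(0,1]$ we have $h'>0$ and
$2\theta\le h\le3\theta$, hence $(h/\theta)^{1-\sigma}\le3$ and
$$
-h''=(3-\sigma)(2-\sigma)\,\theta^{1-\sigma}
\ge\frac{2-\sigma}{3}\,h^{1-\sigma}\,.
$$
The function $\psi(y):=L\,h(y/M)$ with $L^\sigma=3M^2/(\sigma(2-\sigma))$ thus
satisfies $\psi'>0$ and $-\psi''\ge\psi^{1-\sigma}/\sigma$, which implies
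\eqref{cond}. As $\psi(u)\le3Lu/M$, \eqref{claim} gives \eqref{e1}.

\smallskip

For \eqref{e2}, take $(k,r)=(\mu,q)$ and $\psi(y):=Ly/M$, now with
$L^{q/\mu}=\mu M/(q(q-1))$. Since $\mu\ge q$,
$$
\frac\mu q\,\psi^{1-q/\mu}\le\frac\mu q\,L^{1-q/\mu}=(q-1)\,\psi'\,.
$$
This is \eqref{cond}, and \eqref{claim} is \eqref{e2}. \qed

\section{Existence and uniqueness}\label{exist}

We now prove Theorem~\ref{main}. For each $n$, fix $\varepsilon_n\in(0,1/n)$ for
which Proposition~\ref{est} holds, and denote by $u_n$, $V_n$, $b_n$, and $F_n$
the corresponding functions. By \eqref{bounds} and \eqref{e1},
\begin{equation}
\label{lip}
\|\nabla u_n(t)\|_\infty\le C(p,N)\,M^{2/p}\,t^{-1/p}\,,\qquad 0<t\le n\,.
\end{equation}
Put $V(\xi):=|\xi|^{p-2}\xi$ and $F(\xi,X):=\tr(DV(\xi)X)-|\xi|^q$, so that
\eqref{eq} reads $\partial_tu=F(\nabla u,D^2u)$. As $p>2$, the function $F$ is
continuous, and it is non-decreasing in $X$. For $|\xi|\le\varepsilon$ we have
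$|\xi|\le\chi_\varepsilon(|\xi|)\le\varepsilon$, whence
$0\le DV_\varepsilon(\xi)\le(p-1)\varepsilon^{p-2}I$ and
$0\le b_\varepsilon(\xi)\le\varepsilon^q$. Therefore
\begin{equation}
\label{conv}
V_n\to V\,,\quad b_n\to|\cdot|^q\,,\quad F_n\to F
\quad\mbox{ locally uniformly.}
\end{equation}

\noindent\textbf{Step~1: $n\to\infty$.} Let $\varrho(x):=|x|^2/(1+|x|^2)$. For
$K>0$, the number
$$
K':=\sup_{n,x,\pm}
\left|F_n\left(\pm K\nabla\varrho(x),\pm KD^2\varrho(x)\right)\right|
$$
is finite by \eqref{conv}. Let $\eta>0$, $s\ge0$, and $y\in\RR^N$. Comparison
with the functions $u_n(s,y)\pm(\eta+K\varrho(x-y)+K'(t-s))$ shows that
\begin{equation}
\label{equi}
|u_n(t,x)-u_n(s,y)|\le\eta+K\varrho(x-y)+K'(t-s)\,,\qquad x\in\RR^N\,,
\end{equation}
holds for all $t\ge s$ as soon as it holds for $t=s$.

Recall that $0\le u_n\le M$. If $0<\tau\le s\le n$, then \eqref{lip} gives
\eqref{equi} at $t=s$ with $K=K(\eta,\tau)$ independent of $n$, $s$, and $y$. If
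$s=0$, the locally uniform convergence of $(u_{0,n})$ gives it with
$K=K(\eta,y)$ independent of $n$. Hence $(u_n)$ is equicontinuous at every point
of $[0,\infty)\times\RR^N$. By the Arzel\`a--Ascoli theorem we may assume, after
extraction, that it converges locally uniformly on $[0,\infty)\times\RR^N$ to a
continuous function $u$ with $0\le u\le M$ and $u(0)=u_0$.

If $\phi$ is smooth and $u-\phi$ has a strict local maximum at a point of
$Q_\infty$, then $u_n-\phi$ has local maxima converging to that point, at which
$\partial_t\phi\le F_n(\nabla\phi,D^2\phi)$. Minima are treated in the same way,
so $u$ is a viscosity solution by \eqref{conv}.

In view of \eqref{exp2}, dividing \eqref{e1} by $u_n^{1/m}$ and \eqref{e2} by
$u_n^{1/\mu}$ bounds the Lipschitz constants of $u_n^{\alpha_p}(t)$ and
$u_n^{\beta_{p,q}}(t)$ by
$$
C(p,N)\,M^{2/p-1/m}\,t^{-1/p}\quad\mbox{ and }\quad
C(p,q,N)\,M^{1/q-1/\mu}\,t^{-1/q}\,,
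$$
respectively. Such bounds pass to pointwise limits. Thus $u$ satisfies
\eqref{ge1} and \eqref{ge2} with $s=0$, as well as \eqref{lip} for all $t>0$.

\medskip

\noindent\textbf{Step~2: the weak formulation.} Let
$\zeta\in\mathcal C_0^\infty(Q_\infty)$ be non-negative, and put $w:=u_n-u_j$ and
$Z:=V_n(\nabla u_n)-V_j(\nabla u_j)$. Testing the difference of the equations for
$u_n$ and $u_j$ with $\zeta w$ gives
$$
\iint\zeta\,Z\cdot\nabla w=\iint w\left[\frac w2\,\partial_t\zeta
-Z\cdot\nabla\zeta-\zeta\left(b_n(\nabla u_n)-b_j(\nabla u_j)\right)\right]\,.
$$
By \eqref{lip} and \eqref{conv}, the right-hand side tends to zero as
$n,j\to\infty$, and $Z-V(\nabla u_n)+V(\nabla u_j)$ tends to zero uniformly on
the support of $\zeta$. The elementary inequality
$(V(\xi)-V(\xi'))\cdot(\xi-\xi')\ge2^{2-p}|\xi-\xi'|^p$ then shows that
$\nabla u_n\to\nabla u$ in $L^p_{loc}(Q_\infty)$. As the gradients are locally
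uniformly bounded, we can pass to the limit in the weak form of \eqref{app} and
obtain \eqref{weak} for $t>s>0$.

Now let $s\to0$. The first integral in \eqref{weak} converges because $u$ is
continuous, and the diffusion term converges because
$|\nabla u(\tau)|^{p-1}\le C\tau^{-(p-1)/p}$. Taking $\vartheta\ge0$, we see by
monotone convergence that $|\nabla u|^q$ is integrable on bounded subsets of
$Q_\infty$. So \eqref{weak} holds for $s=0$ and every $\vartheta$.

\medskip

\noindent\textbf{Step~3: uniqueness.} Let $u$ and $v$ be bounded continuous
viscosity solutions with the same initial condition
$u_0\in\mathcal{BUC}(\RR^N)$, and suppose that $u>v$ at some point $(t_0,x_0)$.
Fix $T>t_0$ and $\eta>0$ with $(u-v)(t_0,x_0)>\eta/(T-t_0)$. Then fix $K>0$ such
that $u_0(x)-u_0(y)\le\eta/T+K|x-y|^2/2$ for all $x$ and $y$. Let
$\omega(x):=(1+|x|^2)^{1/2}$. For small $\delta>0$, the function
$$
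u(t,x)-\delta\,\omega(x)-v(t,y)-\frac K2\,|x-y|^2-\frac{\eta}{T-t}
$$
has a positive maximum on $[0,T)\times\RR^{2N}$. At a maximum point $(t,x,y)$ we
have $t>0$, and $\xi:=K(x-y)$ satisfies $|\xi|^2\le2K(\|u\|_\infty+\|v\|_\infty)$.

The parabolic Crandall--Ishii lemma \cite[Theorem~8.3]{CIL92} applies to
$u-\delta\omega$ and $v$, as they solve parabolic equations with continuous
nonlinearities. It provides $(a,\xi,X)$ in the closed parabolic superjet of
$u-\delta\omega$ at $(t,x)$, and $(a',\xi,Y)$ in the closed parabolic subjet of
$v$ at $(t,y)$, such that $a-a'=\eta/(T-t)^2$ and $-3KI\le X\le Y\le3KI$. Since
$a'\ge F(\xi,Y)\ge F(\xi,X)$, we find
$$
\frac{\eta}{T^2}\le a-a'\le
F\left(\xi+\delta\nabla\omega(x),X+\delta D^2\omega(x)\right)-F(\xi,X)\,.
$$
Here $\xi$, $X$, $\nabla\omega$, and $D^2\omega$ are bounded independently of
$\delta$, and $F$ is continuous. The right-hand side thus tends to zero as
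$\delta\to0$, a contradiction. Hence $u\le v$, and $u=v$ by symmetry.

\medskip

\noindent\textbf{Step~4: the estimates for $s>0$.} Let $u$ be the solution
obtained in Step~1, and let $s>0$. The function $u(s)$ is non-negative, bounded,
and Lipschitz continuous. By Step~3, $u(s+\cdot)$ is therefore the solution
which Step~1 produces from the initial condition $u(s)$. The estimates of Step~1
with $M=\|u(s)\|_\infty$ are \eqref{ge1} and \eqref{ge2}, and Theorem~\ref{main}
is proved. \qed

\appendix

\section{Proof of Lemma~\ref{key}}

By the chain rule,
\begin{equation}
\label{chain}
\PP(\psi(f))=\psi'(f)\,\PP f-\psi''(f)\,g^{p-2}
\left(|\nabla f|^2+(p-2)(\nu\cdot\nabla f)^2\right)\,.
\end{equation}
Since $\PP u=\partial_tu-\Delta_pu+q\,g^q=(q-1)\,g^q$, this gives \eqref{super}.

Next, put $H:=D^2u$ and $\lambda:=\nu\cdot H\nu$. Then $\nabla g=H\nu$,
$\nu\cdot\nabla g=\lambda$, and
$$
\nu\cdot\nabla\Delta u=\Delta g+\frac{|\nabla g|^2-|H|^2}{g}\,,\qquad
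\nu\cdot\nabla(\nabla g\cdot\nabla u)=g\,\nu\cdot D^2g\,\nu+|\nabla g|^2\,,
$$
where $|H|^2=\tr(H^2)$ and the first identity comes from expanding
$\Delta(g^2)=\Delta|\nabla u|^2$. We apply $\nu\cdot\nabla$ to the equation
$$
\partial_tu=g^{p-2}\Delta u+(p-2)\,g^{p-3}\,\nabla g\cdot\nabla u-g^q\,.
$$
As $\nu\cdot\nabla\partial_tu=\partial_tg$, the result is
$$
\PP g=g^{p-3}\left[(p-1)|\nabla g|^2-|H|^2+(p-2)\,\lambda\,\Delta u
+(p-2)(p-3)\,\lambda^2\right]\,.
$$
At a given point, in an orthonormal basis whose first vector is $\nu$, write
$$
H=\begin{pmatrix}\lambda&\ell^{\,t}\\ \ell&S\end{pmatrix}\,,
$$
the blocks $\ell$ and $S$ being absent if $N=1$. Then
$|\nabla g|^2=\lambda^2+|\ell|^2$, $|H|^2=\lambda^2+2|\ell|^2+|S|^2$, and
$\Delta u=\lambda+\tr S$, so that
$$
\PP g=g^{p-3}\left[(p-1)(p-2)\,\lambda^2+(p-3)\,|\ell|^2
+(p-2)\,\lambda\tr S-|S|^2\right]\,.
$$
By \eqref{chain},
$\PP(g^k)=k\,g^{k-1}\PP g-k(k-1)\,g^{k+p-4}\left((p-1)\lambda^2+|\ell|^2\right)$.
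Consequently,
\begin{align}
\label{id}
-\frac{\PP(g^k)}{k\,g^{k+p-4}}
&=(p-1)(k-p+1)\lambda^2+(k-p+2)|\ell|^2+|S|^2-(p-2)\lambda\tr S\\
\nonumber
&=(p-1)(k-m)\lambda^2+(k-p+2)|\ell|^2
+\left|S-\frac{p-2}{2}\,\lambda\,I_{N-1}\right|^2\,,
\end{align}
the last equality being the definition \eqref{m} of $m$. All three terms are
non-negative when $k\ge m$, which proves \eqref{sub}. \qed

\begin{rem}\rm
If $u_0$ is radially symmetric and non-increasing, the same proof works with
$p-1$ in place of $m$, and gives \cite[Theorem~1.2]{BtL08}. Indeed, take a
radially symmetric and non-increasing mollifier. Then $u_{n,\varepsilon}(t)$ is
radially symmetric by uniqueness. It is also non-increasing: if $x^*$ is the
reflection of $x$ in a hyperplane not containing the origin, apply
Lemma~\ref{mp} to the function equal to zero on the side of the origin and to
$u_{n,\varepsilon}(t,x)-u_{n,\varepsilon}(t,x^*)$ on the other side. Hence
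$\tr S\le0$. In the proof of Proposition~\ref{est} we have
$\nu\cdot\nabla W=\nu\cdot\nabla f+\psi'(u)\,g\ge\nu\cdot\nabla f$. For
$k\ge p-1$, \eqref{id} therefore gives
$$
t^{k/r}\,\PP(g^k)\le(p-2)\,g^{p-3}\,(\tr S)\;\nu\cdot\nabla W\le c\,|\nabla f|
\;\;\mbox{ on }\;\{f>0\}\,,
$$
because $S$, $g$, and $1/g$ are bounded on this set. Lemma~\ref{mp} allows for
this additional term, and the rest of the argument is unchanged.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BtL08} J.-Ph.~Bartier and Ph.~Lauren\c cot, \textit{Gradient estimates
for a degenerate parabolic equation with gradient absorption and applications},
J. Funct. Anal. \textbf{254} (2008), 851--878; arXiv:0708.1431.

\bibitem{BL99} S.~Benachour and Ph.~Lauren\c cot, \textit{Global solutions to
viscous Hamilton--Jacobi equations with irregular initial data}, Comm. Partial
Differential Equations \textbf{24} (1999), 1999--2021.

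\bibitem{Be81} Ph.~B\'enilan, \textit{Evolution equations and accretive
operators}, lecture notes, University of Kentucky, 1981.

\bibitem{BM92} L.~Boccardo and F.~Murat, \textit{Almost everywhere convergence
of the gradients of solutions to elliptic and parabolic equations}, Nonlinear
Anal. \textbf{19} (1992), 581--597.

\bibitem{CIL92} M.G.~Crandall, H.~Ishii, and P.-L.~Lions, \textit{User's guide
to viscosity solutions of second order partial differential equations}, Bull.
Amer. Math. Soc. (N.S.) \textbf{27} (1992), 1--67.

\bibitem{EV86} J.R.~Esteban and J.L.~V\'azquez, \textit{On the equation of
turbulent filtration in one-dimensional porous media}, Nonlinear Anal.
\textbf{10} (1986), 1303--1325.

\bibitem{Ga26} N.~Garofalo, \textit{Calculations for a general maximum
principle: 1993 notes on the normalized parabolic $p$-Laplacian},
arXiv:2609.13209.

\bibitem{GGIS91} Y.~Giga, S.~Goto, H.~Ishii, and M.-H.~Sato, \textit{Comparison
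principle and convexity preserving properties for singular degenerate parabolic
equations on unbounded domains}, Indiana Univ. Math. J. \textbf{40} (1991),
443--470.

\bibitem{GGK03} B.H.~Gilding, M.~Guedda, and R.~Kersner, \textit{The Cauchy
problem for $u_t=\Delta u+|\nabla u|^q$}, J. Math. Anal. Appl. \textbf{284}
(2003), 733--755.

\bibitem{Ha93} R.S.~Hamilton, \textit{A matrix Harnack estimate for the heat
equation}, Comm. Anal. Geom. \textbf{1} (1993), 113--126.

\bibitem{IL12} R.G.~Iagar and Ph.~Lauren\c cot, \textit{Positivity, decay, and
extinction for a singular diffusion equation with gradient absorption}, J.
Funct. Anal. \textbf{262} (2012), 3186--3239; arXiv:1104.1513.

\bibitem{JS17} T.~Jin and L.~Silvestre, \textit{H\"older gradient estimates for
parabolic homogeneous $p$-Laplacian equations}, J. Math. Pures Appl.
\textbf{108} (2017), 63--87; arXiv:1505.05525.

\bibitem{LSU68} O.A.~Lady\v zenskaja, V.A.~Solonnikov, and N.N.~Ural'ceva,
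\textit{Linear and Quasi-linear Equations of Parabolic Type}, Transl. Math.
Monogr. \textbf{23}, Amer. Math. Soc., Providence, 1968.

\bibitem{Li85} P.-L.~Lions, \textit{Regularizing effects for first-order
Hamilton--Jacobi equations}, Applicable Anal. \textbf{20} (1985), 283--307.

\bibitem{Sp81} R.P.~Sperb, \textit{Maximum Principles and Their Applications},
Academic Press, New York, 1981.

\bibitem{Va07} J.L.~V\'azquez, \textit{The Porous Medium Equation. Mathematical
Theory}, Oxford University Press, Oxford, 2007.

\end{thebibliography}

\end{document}
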